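\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Gm}{\mathfrak G}
\newcommand{\bu}{{\scriptstyle\bullet}}
\newcommand{\tc}{\theta_{\rm c}}
\newcommand{\te}{\theta_{\rm ext}}
\newcommand{\cv}{c_{\rm v}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}.}

\title{Mesoscopic model of the ferro/paramagnetic transition:\\
optimal existence conditions and failure of the penalization limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
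We study the thermally coupled Young-measure model of micromagnetics due to Bene\v sov\'a, Kru\v z\'\i k and Roub\'\i\v cek. It has weak solutions for all admissible data if and only if the heat capacity satisfies an explicit integral condition. This holds for every superquadratic anisotropy energy and every viscosity exponent for which the model is defined. In dimensions up to three we also treat a constant heat capacity and find the optimal integrability of the initial temperature. Finally, we show that the limit of infinite penalization need not solve the model with the exact moment constraint.

\medskip\noindent\emph{AMS Subj.\ Classification}: 35A01, 35K85, 35Q60, 49J45, 80A17.
\end{abstract}

\section{Introduction, relaxation and earlier results}

In Brown's micromagnetics \cite{Brown}, the state of a rigid ferromagnet $\Om\subset\R^d$ is its magnetization $m:\Om\to\R^d$, and equilibria minimize the Gibbs energy. The transition at the Curie temperature $\tc$ can be modeled by the anisotropy energy density $\phi(m)+a_0(\theta{-}\tc)|m|^2$, where $\theta$ is the temperature and $\phi$ is typically quartic \cite{PRT}. In large bodies the exchange energy is negligible. Minimizing sequences then oscillate, and their limits are described by \emph{Young measures} \cite{DeS,Ped}. These are weakly measurable families $\nu=\{\nu_x\}_{x\in\Om}$ of probability measures on $\R^d$. We write $[g\bu\nu](x):=\int g\dd\nu_x$, and $\mathscr Y^p$ denotes the set of those $\nu$ with $|\cdot|^p\bu\nu\in L^1(\Om)$.

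Bene\v sov\'a, Kru\v z\'\i k and Roub\'\i\v cek \cite{BKR} coupled an evolutionary version of this description with the heat equation. A penalization with weight $\varkappa$ ties the first two moments of $\nu$ to a phase field $\lambda$. Changes of $\lambda$ dissipate energy by dry friction and by a viscosity of order $q$. Theorem~3.2 of \cite{BKR} gives weak solutions for fixed $\varkappa$ if $q\ge2$, if $\phi$ grows like $|m|^p$ with $p>4$, and if the heat capacity is polynomially bounded and satisfies
\[
\cv(\theta)\ge c(1{+}\theta)^{\omega-1}\quad\text{with}\quad\omega\ge q':=q/(q{-}1).
\]
This excludes both the quartic energy and a constant heat capacity. It is also argued heuristically in \cite[Sect.~2.1]{BKR} that the penalization can be removed by letting $\varkappa\to\infty$. The later numerical study \cite{KV} quotes the existence theorem under the same hypotheses, and we know of no improvement of it.

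Growth conditions on $\cv$ are common in this area. In thermo-viscoelasticity with quadratic viscosity, an interpolation argument leads to the sufficient condition $\omega>2d/(d{+}2)$, see \cite{Rou,RR}. Constant heat capacities have been reached in related models by means of generalized notions of solution \cite{CMT,Win}.

We keep the notion of solution from \cite{BKR} and prove three results.
\begin{enumerate}
\item Solvability for all admissible data is \emph{equivalent} to the integral condition \eqref{crit}. For $\cv\sim\theta^{\omega-1}$ it reads $\omega>dq'/(d{+}2)$. Every $p>2$ is allowed, and so is every $q>1$ with $L^q\subset H^{-1}$.
\item If $d\le3$ and $q\ge2$, every heat capacity bounded away from zero is admissible for slightly better data. For $d=3$, $q=2$ and constant $\cv$, an initial temperature in $L^{6/5}$ suffices, and the exponent $6/5$ cannot be lowered.
\item The conjectured limit passage $\varkappa\to\infty$ fails in general, even under the hypotheses of \cite{BKR}.
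\end{enumerate}

Several of our tools come from elsewhere. The level-set estimates are those of Boccardo and Gallou\"et \cite{BG}, and their use for the adiabatic term follows \cite{Rou}. The energy estimate is a variant of the total dissipation balance of \cite{FN}, and the boundary term is treated as in \cite{BS}. A condition of the form \eqref{crit} characterizes the $L^1$-solvability of the semilinear heat equation \cite{LRSV}, and we borrow from there the use of sums of concentrated bumps. Our third result rests on infinitely many contacts accumulating at the initial time, a known source of non-uniqueness in impact dynamics \cite{Bal}.

Section~\ref{s:model} recalls the model and Section~\ref{s:main} states the results. Existence is proved in Section~\ref{s:exist} and non-existence in Section~\ref{s:non}. Section~\ref{s:pen} deals with the limit $\varkappa\to\infty$.

\section{Evolution problem, dissipation and penalization}\label{s:model}

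Let $\Om$ be a bounded Lipschitz domain with boundary $\Gamma$. Put $Q_t:=(0,t){\times}\Om$, $\Sigma_t:=(0,t){\times}\Gamma$, $Q:=Q_T$ and $\Sigma:=\Sigma_T$. We usually omit the target spaces of vector-valued functions. Let
\[
L(m):=(m,|m|^2),\qquad \vec a:=(0,\dots,0,a_0),\qquad H:=H^{-1}(\Om;\R^{d+1}),
\]
with $\|g\|_H:=\|\nabla\Delta^{-1}g\|_{L^2}$, where $\Delta$ is the Dirichlet Laplacean. The magnetic part of the Gibbs energy is
\begin{equation}\label{G}
\Gm(t,\nu,\lambda):=\int_\Om\Big(\phi\bu\nu+\frac12m{\cdot}\nabla u_m-h(t){\cdot}m\Big)\dd x+\frac\varkappa2\|\lambda-L\bu\nu\|_H^2,\qquad m={\rm id}\bu\nu,
\end{equation}
and it equals $+\infty$ if $L\bu\nu\notin H$. Here $h$ is the external field. The stray field $\nabla u_m\in L^2(\R^d)$ solves ${\rm div}(\mu_0\nabla u_m-\chi_\Om m)=0$; in other words, $\mu_0\nabla u_m$ is the orthogonal projection of $\chi_\Om m$ onto gradients. The dissipation potential and the dissipation rate are
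\[
\zeta(v):=\delta_S^*(v)+\frac\epsilon q|v|^q,\qquad \xi(v):=\delta_S^*(v)+\epsilon|v|^q,
\]
where $\delta_S^*$ is the support function of a set $S\subset\R^{d+1}$. The \emph{enthalpy} is $w=\widehat\cv(\theta):=\int_0^\theta\cv$. We denote by $\Theta$ the inverse of $\widehat\cv$, extended by zero to $w<0$. The model of \cite{BKR} reads
\begin{subequations}\label{sys}
\begin{align}
&\nu(t)\text{ minimizes }\Gm(t,\cdot,\lambda(t))\text{ on }\mathscr Y^p,\qquad \sigma=-\varkappa\Delta^{-1}(\lambda-L\bu\nu),\label{sys-a}\\
&\partial\zeta(\dot\lambda)\ni(\tc-\theta)\vec a-\sigma,\qquad\theta=\Theta(w),\label{sys-b}\\
&\dot w-{\rm div}(\K(\lambda,w)\nabla w)=f:=\xi(\dot\lambda)+\theta\,\vec a{\cdot}\dot\lambda\quad\text{in }Q,\\
&(\K(\lambda,w)\nabla w){\cdot}n+b\theta=b\te\quad\text{on }\Sigma,
\end{align}
\end{subequations}
with the initial values $\nu_0,\lambda_0,w_0$.

If $P_S$ is the projection onto $S$, the inverse of $\partial\zeta$ is the continuous map
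\[
G(F):=\epsilon^{1-q'}|F-P_SF|^{q'-2}(F-P_SF).
\]
Since $0\in S$ will be assumed, it satisfies
\begin{equation}\label{Gprop}
|G(F)|\le C|F|^{q'-1},\qquad |G(F)-G(\tilde F)|\le C(|F|{+}|\tilde F|)^{q'-2}|F-\tilde F|\ \text{ if }q\le2 .
\end{equation}
Moreover, $F{\cdot}G(F)=\xi(G(F))$. Thus the flow rule \eqref{sys-b} and the heat source take the form
\begin{equation}\label{flow}
\dot\lambda=G\big((\tc-\theta)\vec a-\sigma\big),\qquad f=(\tc\vec a-\sigma){\cdot}\dot\lambda .
\end{equation}
The second identity shows that the dissipative and the adiabatic heat cancel to leading order.

\subsection{The problem with the exact constraint}

Define the convex functionals
\[
\E(t,\lambda):=\inf_{\nu\in\mathscr Y^p}\Gm(t,\nu,\lambda),\qquad \E_\infty(t,\lambda):=\inf\{\Gm(t,\nu,\lambda);\ \nu\in\mathscr Y^p,\ L\bu\nu=\lambda\},
\]
with $\inf\emptyset=+\infty$. By Lemma~\ref{l:E} below, the force $\sigma$ in \eqref{sys-a} is the derivative of $\E(t,\cdot)$. The \emph{constrained problem} is \eqref{sys} with \eqref{sys-a} replaced by
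\begin{equation}\label{con}
\sigma\in L^{q'}(Q),\qquad\sigma(t)\in\partial\E_\infty(t,\lambda(t))\ \text{ for a.a.\ }t,
\end{equation}
where the subdifferential is taken in $L^q(\Om)$. It is the formal limit of \eqref{sys} as $\varkappa\to\infty$.

\section{Weak solutions, data qualification and main results}\label{s:main}

\begin{definition}[Weak solution]\label{def}
Let $\nu:[0,T]\to\mathscr Y^p$, $\lambda\in W^{1,q}(0,T;L^q(\Om))$ and $w\in L^1(0,T;W^{1,1}(\Om))$ be such that $\theta=\Theta(w)\in L^{q'}(Q)$ and $b\theta\in L^1(\Sigma)$. The triple $(\nu,\lambda,w)$ is a weak solution to \eqref{sys} if $\nu(0)=\nu_0$, $\lambda(0)=\lambda_0$, and it satisfies:
\begin{enumerate}
\item The {\bf minimization principle} \eqref{sys-a} for all $t\in[0,T]$.
\item The {\bf flow rule}: for all $v\in L^q(Q)$,
\[
\int_Q\zeta(v)-\zeta(\dot\lambda)+\big((\theta{-}\tc)\vec a+\sigma\big){\cdot}(v-\dot\lambda)\dd x\dd t\ge0 .
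\]
\item The {\bf enthalpy equation}: for all $\varphi\in C^1(\bar Q)$ with $\varphi(T)=0$,
\[
\int_Q\K(\lambda,w)\nabla w{\cdot}\nabla\varphi-w\dot\varphi-f\varphi\dd x\dd t+\int_\Sigma b(\theta-\te)\varphi\dd S\dd t=\int_\Om w_0\varphi(0)\dd x .
\]
\end{enumerate}
For the constrained problem, $\nu$ is omitted and item 1 is replaced by \eqref{con}.
\end{definition}

This is Definition~3.1 of \cite{BKR}. The conditions on $\theta$ only say that the integrals exist, and item 2 is equivalent to \eqref{flow} a.e.\ in $Q$. By Lemma~\ref{l:E}, $L\bu\nu\in L^\infty(0,T;L^{p/2}(\Om))$ holds automatically. For $p\ge4$ this includes the condition $L\bu\nu\in L^2(Q)$ required in \cite{BKR}.

\medskip\noindent{\bf Data qualification.} The constants $\epsilon,\varkappa,\mu_0,a_0,\tc$ are positive, and
\begin{subequations}\label{ass}
\begin{align}
&\phi\in C(\R^d),\quad\phi\ge c|\cdot|^p\ \text{ with }c>0,\ p>2,\\
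&S\text{ is compact and convex},\quad0\in S,\qquad q>1,\quad q\ge 2d/(d{+}2),\label{ass-q}\\
&h\in C^1([0,T];L^2(\Om)),\\
&\cv\in C([0,\infty)),\quad\cv>0\text{ on }(0,\infty),\quad\widehat\cv(\infty)=\infty,\\
&\K\in C(\R^{d+1}{\times}\R;\R^{d\times d})\text{ is bounded},\quad\K v{\cdot}v\ge\kappa_0|v|^2\ \text{ with }\kappa_0>0,\\
&0\le b\in L^\infty(\Sigma),\qquad0\le\te\in L^1(\Sigma),\\
&\lambda_0\in L^q(\Om),\qquad0\le w_0\in L^1(\Om),\qquad\nu_0\text{ minimizes }\Gm(0,\cdot,\lambda_0).
\end{align}
\end{subequations}
For $q>1$, the last inequality in \eqref{ass-q} is equivalent to $L^q\subset H^{-1}$, which is needed to define \eqref{G} for $\lambda\in L^q$.

\begin{theorem}[Existence criterion]\label{t:A}
Let $\Om$, $q$ and $\cv$ be as above, and consider the condition
\begin{equation}\label{crit}
\int_1^\infty\frac{\Theta(k)^{q'}}{k^{2+2/d}}\dd k<\infty .
\end{equation}
{\rm(i)} If \eqref{crit} holds, then \eqref{sys} has a weak solution for all data satisfying \eqref{ass}. This solution satisfies $w\ge0$ and, for all $1\le r<\frac{d+2}{d+1}$,
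\begin{equation}\label{reg}
w\in L^\infty(0,T;L^1(\Om))\cap L^r(0,T;W^{1,r}(\Om))\cap W^{1,1}(0,T;W^{1,\infty}(\Om)^*).
\end{equation}
{\rm(ii)} If \eqref{crit} fails, there is $0\le w_0\in L^1(\Om)$ for which \eqref{sys} with $\K=\mathbb I$ has no weak solution, whatever $T>0$ and the remaining data in \eqref{ass} are.
\end{theorem}

For $d=3$ and $q=2$, the hypothesis $\omega\ge2$ of \cite{BKR} is thus replaced by the optimal one, $\omega>6/5$. Slower growth requires better data.

\begin{theorem}[Slowly growing or constant heat capacity]\label{t:B}
Let \eqref{ass} hold with $d\le3$ and $q\ge2$. Let $\omega\ge1$ and $s_*:=\frac{dq'}{(d+2)\omega}$.

{\rm(i)} Let $\cv(\theta)\ge c\,\theta^{\omega-1}$ for large $\theta$. If $w_0\in L^s(\Om)$ and $\te\in L^s(\Sigma)$ for some $s>1$ with $s\ge s_*$, then \eqref{sys} has a weak solution satisfying $w\ge0$ and \eqref{reg}.

{\rm(ii)} Let $\cv(\theta)\le C\theta^{\omega-1}$ for large $\theta$, $s_*>1$, $\K=\mathbb I$ and $x_0\in\Om$. Then there is no weak solution for $w_0(x)=|x-x_0|^{-d/s_*}$, which belongs to $L^s(\Om)$ for all $s<s_*$.
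\end{theorem}

For the last result we take $d=q=2$, $\epsilon=\mu_0=a_0=\tc=1$, and
\begin{equation}\label{ex}
\begin{gathered}
\Om=\{1<|x|<2\},\qquad\phi(m)=1+|m|^6,\qquad S=\{v\in\R^2;\,|v|\le1\}\times[-4,4],\\
\cv(\theta)=1+\theta,\qquad\K=\mathbb I,\qquad b=0,\qquad w_0=1 .
\end{gathered}
\end{equation}
These data satisfy the hypotheses of \cite{BKR}. By Proposition~\ref{p:uniq} below, $h$ and $\lambda_0$ determine the phase field $\lambda_\varkappa$ of \eqref{sys} uniquely; $\nu_0$ is any minimizer.

\begin{theorem}[Failure of the penalization limit]\label{t:C}
For the data \eqref{ex} there exist $T>0$, $h\in C^\infty(\bar Q)$, $\lambda_0=(m_0,1)$ with $|m_0|\le1$, and a sequence $\varkappa_j\to\infty$ with the following property. The phase fields $\lambda_{\varkappa_j}$ converge weakly in $H^1(0,T;L^2(\Om))$, and their limit is not the phase field of any weak solution to the constrained problem.
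\end{theorem}

The initial value is compatible with the constraint: $\lambda_0=L\bu\nu$ for a Young measure $\nu$ supported on the unit circle. Theorem~\ref{t:C} does not decide whether the constrained problem is always solvable, or whether a specially chosen sequence of weights always leads to a solution. We leave these two questions open.

\begin{proof}[Scenario of the proofs]
Parts (i) of Theorems~\ref{t:A} and~\ref{t:B} follow from Propositions~\ref{p:app}--\ref{p:conv}. Parts (ii) follow from the necessary condition in Proposition~\ref{p:nec}. Theorem~\ref{t:C} is obtained by reducing the constrained problem to a planar differential inclusion, whose instability produces spatial oscillations.
\end{proof}

\section{Regularization, a-priori estimates, and convergence}\label{s:exist}

We assume \eqref{ass} throughout, and $C$ denotes a generic constant. We first eliminate the Young measure.

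\begin{lemma}\label{l:E}
For $(t,\lambda)\in[0,T]\times H$, the functional $\Gm(t,\cdot,\lambda)$ has a minimizer $\nu$, and $\Lambda:=L\bu\nu$ is unique. The map $\sigma(t,\lambda):=-\varkappa\Delta^{-1}(\lambda-\Lambda)$ is continuous with values in $H^1_0(\Om)$, and it is Lipschitz in $\lambda$ uniformly in $t$. Moreover, $\E\in C^1([0,T]{\times}H)$ with $\E'_\lambda=\sigma$ and $\E'_t=-\int_\Om\dot h{\cdot}m\dd x$, and
\begin{equation}\label{coer}
\int_\Om|\cdot|^p\bu\nu\dd x+\frac1\varkappa\|\nabla\sigma\|_{L^2}^2+|\E_t'|\le C(C_0+\E)
\end{equation}
with $C$ and $C_0$ independent of $\varkappa$.
\end{lemma}

\begin{proof}
Young's inequality gives \eqref{coer} for every $\nu$, with $\Gm$ in place of $\E$. The Dirac measure at $0$ has finite energy, so $\E$ is bounded on bounded sets. A minimizing sequence has bounded $p$-th moments. Hence a subsequence converges weakly* to some $\nu\in\mathscr Y^p$, the term $\int_\Om\phi\bu\nu$ is lower semicontinuous along it, and the moments converge weakly in $L^{p/2}$, see \cite{Ped}. The moments are bounded in $H$, so they also converge weakly there. Thus $\nu$ is a minimizer.

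Let $\tilde\nu$ be a minimizer for $(\tilde t,\tilde\lambda)$. By convexity,
$\Gm(t,\tilde\nu,\lambda)\ge\Gm(t,\nu,\lambda)+\frac\varkappa2\|\Lambda-\tilde\Lambda\|_H^2$.
Adding the symmetric inequality yields
\[
\varkappa\|\Lambda-\tilde\Lambda\|_H^2\le\varkappa(\lambda-\tilde\lambda,\Lambda-\tilde\Lambda)_H+\int_\Om(h(t)-h(\tilde t)){\cdot}(m-\tilde m)\dd x .
\]
This proves uniqueness and the continuity claims. It also shows that $m$, being locally bounded in $L^2$, is weakly continuous in $L^2$. Finally, $\E(\tilde t,\tilde\lambda)-\E(t,\lambda)$ lies between the corresponding increments of $\Gm(\cdot,\tilde\nu,\cdot)$ and $\Gm(\cdot,\nu,\cdot)$, which gives the derivatives.
\end{proof}

Note that $H^1_0(\Om)\subset L^{q'}(\Om)$ by \eqref{ass-q}.

\begin{lemma}\label{l:flow}
For each $\theta\in L^{q'}(Q)$, the problem $\dot\lambda=G((\tc{-}\theta)\vec a-\sigma(t,\lambda))$, $\lambda(0)=\lambda_0$, has a solution in $W^{1,q}(0,T;L^q(\Om))$. If $\theta_n\to\theta$ in $L^{q'}(Q)$, then any sequence of corresponding solutions has a subsequence converging strongly in this space to a solution for $\theta$.
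\end{lemma}

\begin{proof}
If $q\ge2$, the embedding $L^q\subset H$ is compact, and Schauder's theorem in $C([0,t];H)$ gives a solution for small $t$. If $q<2$, then \eqref{Gprop} shows that the right-hand side is locally Lipschitz in $\lambda\in L^q(\Om)$ with a time-integrable constant, and the contraction principle applies. Every solution satisfies
\begin{equation}\label{mag}
\frac{\rm d}{{\rm d}t}\E(t,\lambda)+\int_\Om\xi(\dot\lambda)\dd x=\int_\Om(\tc-\theta)\vec a{\cdot}\dot\lambda\dd x+\E'_t .
\end{equation}
By \eqref{coer} and the Young and Gronwall inequalities, $\sup_t\E$ and $\|\dot\lambda\|_{L^q(Q)}$ are bounded in terms of $\E(0,\lambda_0)$ and $\|\theta\|_{L^{q'}(Q)}$. So the solution is global.

Now let $\theta_n\to\theta$. If $q\ge2$, a subsequence of $\lambda_n$ converges in $C([0,T];H)$ by the Arzel\`a--Ascoli theorem. If $q<2$, let $\lambda$ be a solution for $\theta$. Then
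\[
\|\dot\lambda_n-\dot\lambda\|_{L^q}\le C\big(1+\|\theta_n\|_{L^{q'}}+\|\theta\|_{L^{q'}}\big)^{q'-2}\big(\|\theta_n-\theta\|_{L^{q'}}+\|\lambda_n-\lambda\|_{L^q}\big)
\]
for a.a.\ $t$, and Gronwall's inequality gives the same convergence. In both cases $\sigma_n\to\sigma$ in $L^{q'}(Q)$. We conclude by the continuity of $G:L^{q'}(Q)\to L^q(Q)$.
\end{proof}

For integers $n\ge\tc$, the \emph{regularized problem} is \eqref{sys} with $\Theta$ replaced everywhere by $\Theta_n:=\min(\Theta,n)$, and with $f$, $g:=b\te$ and $w_0$ replaced in the enthalpy equation by their minima with $n$.

\begin{proposition}[Existence of regularized solutions]\label{p:app}
The regularized problem has a solution with $0\le w\in W:=L^2(0,T;H^1(\Om))\cap H^1(0,T;H^1(\Om)^*)$.
\end{proposition}

\begin{proof}
In $\Theta_n(w)$ and $\K(\lambda,w)$, replace $w(t)$ by $w(t{-}\tau)$, understood as $0$ for $t<\tau$. On successive intervals of length $\tau$ we can then solve first the flow rule, by Lemma~\ref{l:flow}, and then a linear parabolic equation. Since $f\ge-C\theta^{q'}\ge-Cn^{q'}$, the bulk and boundary sources are bounded independently of $\tau$. Thus the enthalpies are bounded in $W$. As $\tau\to0$, a subsequence converges strongly in $L^2(Q)$ and in $L^2(\Sigma)$, and its time shifts have the same limit. Lemma~\ref{l:flow} allows us to pass to the limit in all terms.

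Where $w<0$, we have $\theta=0$ and $f=\xi(\dot\lambda)\ge0$. Testing by $\min(w,0)$ therefore gives $w\ge0$.
\end{proof}

Denote these solutions by $(\lambda_n,w_n)$, and put $\theta_n:=\Theta_n(w_n)$ and $f_n:=\xi(\dot\lambda_n)+\theta_n\vec a{\cdot}\dot\lambda_n$. Let $\beta\ge0$ be non-decreasing and Lipschitz, and let $B(w):=\int_0^w\beta$. Testing by $\beta(w_n)$ and dropping the index $n$, we get
\begin{equation}\label{ren}
\int_\Om B(w(t))+\kappa_0\int_{Q_t}\beta'(w)|\nabla w|^2+\int_{\Sigma_t}b\theta\beta(w)\le\int_\Om B(w_0)+\int_{Q_t}f\beta(w)+\int_{\Sigma_t}g\beta(w).
\end{equation}
By uniform approximation, \eqref{ren} without the gradient term also holds for every bounded, continuous and non-decreasing $\beta\ge0$.

\begin{proposition}[A-priori estimates]\label{p:est}
Under the hypotheses of Theorem~\ref{t:A}(i) or of Theorem~\ref{t:B}(i), we have uniformly in $n$
\begin{align}
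&\sup_t\big(\E(t,\lambda_n(t))+\|w_n(t)\|_{L^1(\Om)}\big)\le C,\label{e1}\\
&\|f_n\|_{L^1(Q)}\le C,\qquad\lim_{k\to\infty}\sup_n\int_{\{w_n\ge k\}}\theta_n^{q'}\dd x\dd t=0,\label{e2}\\
&\|w_n\|_{L^r(0,T;W^{1,r})}+\|\dot w_n\|_{L^1(0,T;(W^{1,\infty})^*)}\le C_r\quad\text{for }1\le r<\tfrac{d+2}{d+1}.\label{e3}
\end{align}
The constant in \eqref{e1} depends on $\varkappa$ and $\lambda_0$ only through an upper bound for $\E(0,\lambda_0)$.
\end{proposition}

\begin{proof}
We drop the index $n$.

\step{Step 1: Energy estimate} The term $\tc\int_\Om\vec a{\cdot}\lambda\dd x$ in the total energy is not controlled by $\|\lambda\|_H$. We therefore take $\beta:=\Theta_n/(\Theta_n+\tc)$ in \eqref{ren} instead of $\beta=1$. From \eqref{flow} and $(1{-}\beta)\theta=\beta\tc$ we get the pointwise bound
\[
\beta f+\sigma{\cdot}\dot\lambda=\tc\vec a{\cdot}\dot\lambda-(1-\beta)f=(1-\beta)\big(\tc\vec a{\cdot}\dot\lambda-\xi(\dot\lambda)\big)\le C .
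\]
Adding the chain rule for $\E$ to \eqref{ren} gives
\[
\E(t,\lambda(t))+\int_\Om B(w(t))\dd x\le\E(0,\lambda_0)+C+\int_0^t|\E'_t|\dd t .
\]
As $B\ge0$ and $B(w)\ge\frac12(w-\widehat\cv(\tc))$, the bound \eqref{e1} follows from \eqref{coer} and Gronwall's inequality. In particular, $\sigma$ is bounded in $L^\infty(0,T;H^1_0)$. By \eqref{Gprop} and \eqref{flow},
\begin{equation}\label{R}
R:=1+\|f\|_{L^1(Q)}\le1+C\|\dot\lambda\|_{L^q(Q)}\le C\big(1+\|\theta\|_{L^{q'}(Q)}^{q'-1}\big).
\end{equation}

\step{Step 2: Level sets} Let $k\ge1$ and $U:=\min(w,k)$. The choice $\beta(w)=U$ gives $\|\nabla U\|_{L^2(Q)}^2\le CRk$, and \eqref{e1} gives $\|U\|^2_{L^2(Q)}\le Ck$. By the Gagliardo--Nirenberg inequality,
\[
\int_QU^{2+2/d}\dd x\dd t\le C\sup_t\|U\|_{L^1}^{2/d}\int_0^T\|U\|_{H^1}^2\dd t\le CRk .
\]
Hence
\begin{equation}\label{level}
|\{w\ge k\}|\le CR\,k^{-1-2/d}.
\end{equation}

\step{Step 3: Proof of \eqref{e2} under \eqref{crit}} Since $\Theta$ is non-decreasing, \eqref{level} yields
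\[
\int_{\{w\ge k\}}\theta^{q'}\le\sum_{j\ge0}\Theta(2^{j+1}k)^{q'}|\{w\ge2^jk\}|\le CR\int_{2k}^\infty\frac{\Theta(l)^{q'}}{l^{2+2/d}}\dd l .
\]
For $k=1$, this and \eqref{R} give $\|\theta\|_{L^{q'}(Q)}^{q'}\le C(1+\|\theta\|_{L^{q'}(Q)}^{q'-1})$. So $R\le C$, and \eqref{e2} follows.

\step{Step 4: Proof of \eqref{e2} in the setting of Theorem~\ref{t:B}(i)} As $s_*\le6/5$, we may assume $s\le2$. We have $\theta\le C(1{+}w)^{1/\omega}$ and $q'\le2$. Hence \eqref{flow} gives $|f|\le V(1+w)$ with $V:=C(1+|\sigma|^2)$. Since $d\le3$, $V$ is bounded in $L^3(Q)$. For $k\ge1$ put
\[
\beta(w):=(w^{s-1}-k^{s-1})^+,\qquad U:=(w^{s/2}-k^{s/2})^+,\qquad N_k:=\sup_t\|U\|_{L^2(\Om)}^2+\|\nabla U\|_{L^2(Q)}^2 .
\]
Then $\beta'(w)|\nabla w|^2=c|\nabla U|^2$. Comparing derivatives shows $U^2\le CB(w)$. The standard parabolic embedding and the trace inequality give
\begin{equation}\label{emb}
\|U^2\|_{L^{1+2/d}(Q)}+\|U^2\|_{L^1(\Sigma)}\le CN_k .
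\end{equation}
We use \eqref{ren}, H\"older's inequality with $\frac13+\frac35+\frac1{15}=1$, and $|\{w>k\}|\le C/k$ to get
\begin{equation}\label{Nk}
N_k\le C\Big(\int_{\{w_0>k\}}w_0^s\dd x+k^{-1/15}\|w^s\|_{L^{5/3}(Q)}+\|g\chi_{\{w>k\}}\|_{L^s(\Sigma)}\|w^s\|_{L^1(\Sigma)}^{1-1/s}\Big).
\end{equation}
Now $w^s\le2U^2+2k^s$ and $5/3\le1+2/d$. For one large fixed $k$, the last two terms can thus be absorbed by \eqref{emb}. This bounds $w^s$ in $L^{1+2/d}(Q)$ and in $L^1(\Sigma)$. Returning to \eqref{Nk}, we see that $N_k\to0$ as $k\to\infty$, uniformly in $n$. On $\{w\ge2k\}$ we have $\theta^{q'}\le Cw^{s(1+2/d)}\le CU^{2+4/d}$, because $s\ge s_*$. So \eqref{emb} and \eqref{R} give \eqref{e2}.

\step{Step 5: Gradient and time derivative} By Step 2, $|\{|\nabla w|>l\}|\le C(kl^{-2}+k^{-1-2/d})$ for $k,l\ge1$. The choice $k=l^{d/(d+1)}$ gives the bound $Cl^{-(d+2)/(d+1)}$, and hence the first part of \eqref{e3}. Taking $\beta=1$ in \eqref{ren} bounds $b\theta$ in $L^1(\Sigma)$. The second part of \eqref{e3} then follows from the equation.
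\end{proof}

\begin{proposition}[Convergence]\label{p:conv}
Under the same hypotheses, a subsequence of $(\lambda_n,w_n)$ converges to a pair $(\lambda,w)$ which, with a suitable $\nu$, is a weak solution satisfying $w\ge0$ and \eqref{reg}.
\end{proposition}

\begin{proof}
Fix $1<r<\frac{d+2}{d+1}$. By \eqref{e3} and the Aubin--Lions--Simon lemma \cite[Cor.~4]{Sim}, a subsequence of $w_n$ converges weakly in $L^r(0,T;W^{1,r})$, strongly in $L^1(Q)$, and a.e. The inequality $\|v\|_{L^1(\Gamma)}\le\delta\|v\|_{W^{1,r}}+C_\delta\|v\|_{L^1(\Om)}$, valid for all $\delta>0$, gives convergence in $L^1(\Sigma)$ as well.

By \eqref{e2} and Vitali's theorem, $\theta_n\to\Theta(w)$ in $L^{q'}(Q)$. By Lemma~\ref{l:flow}, a further subsequence of $\lambda_n$ converges strongly in $W^{1,q}(0,T;L^q)$ to a solution of the flow rule. Hence $f_n\to f$ and $\min(f_n,n)\to f$ in $L^1(Q)$. Also $\K(\lambda_n,w_n)\to\K(\lambda,w)$ in $L^{r'}(Q)$.

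For the boundary term, take $\beta(w)=\min((w-k)^+,1)$ in \eqref{ren}. This gives
\[
\int_{\Sigma\cap\{w_n>k+1\}}b\theta_n\le\int_\Om(w_0-k)^++\int_{Q\cap\{w_n>k\}}|f_n|+\int_{\Sigma\cap\{w_n>k\}}g .
\]
The right-hand side tends to zero as $k\to\infty$, uniformly in $n$. Thus $b\theta_n\to b\Theta(w)$ in $L^1(\Sigma)$, and the enthalpy equation holds in the limit. The estimates and this equation give \eqref{reg}. Finally, put $\nu(0):=\nu_0$, and for $t>0$ let $\nu(t)$ be any minimizer of $\Gm(t,\cdot,\lambda(t))$.
\end{proof}

We will also need continuous dependence on $\lambda_0$ in the weak norm of $H$.

\begin{proposition}[Uniqueness]\label{p:uniq}
Let $d\le3$, $q=2$, $\K=\mathbb I$, $b=0$ and $\inf\cv>0$, and let $\Gamma$ be smooth. Two weak solutions whose data differ only in $(\nu_0,\lambda_0)$ satisfy
\[
\sup_t\big(\|\lambda-\tilde\lambda\|_H+\|w-\tilde w\|_{L^2}\big)\le C\|\lambda_0-\tilde\lambda_0\|_H,
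\]
where $C$ depends on the solutions only through bounds for $\|\dot\lambda\|_{L^2(Q)}$ and $\sup_t\|\tilde\sigma\|_{H^1}$.
\end{proposition}

\begin{proof}
Put $Y:=\|\lambda-\tilde\lambda\|_H^2+\|w-\tilde w\|_{L^2}^2$. The maps $G$, $\Theta$ and $\sigma(t,\cdot)$ are Lipschitz. So \eqref{flow} and $H^1\subset L^6$ give
\[
\|\dot\lambda-\dot{\tilde\lambda}\|_{L^2}^2\le CY,\qquad\|f-\tilde f\|_{L^{3/2}}^2\le C(1+\|\dot\lambda\|_{L^2}^2)Y .
\]
Moreover, $f$ and $\tilde f$ belong to $L^2(0,T;L^{3/2})\subset L^2(0,T;(H^1)^*)$. Testing by Neumann eigenfunctions shows that $w-\tilde w$ is the solution in $W$ of the heat equation with source $f-\tilde f$ and zero initial value. Its energy estimate yields $Y(t)\le2Y(0)+C\int_0^t(1+\|\dot\lambda\|_{L^2}^2)Y$, and Gronwall's inequality applies.
\end{proof}

\section{Non-existence beyond the critical growth}\label{s:non}

Fix $x_0\in\Om$. For small $t>0$ let $B_t$ be the ball of radius $\sqrt t$ around $x_0$. Put
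\[
M(t):=\int_{B_t}w_0\dd x,\qquad c_d:=\tfrac12{\rm e}^{-1}(4\pi)^{-d/2}.
\]

\begin{proposition}[A necessary condition]\label{p:nec}
Let \eqref{ass} hold with $\K=\mathbb I$. If a weak solution exists, then for some $t_0>0$
\begin{equation}\label{nec}
\int_{\{t<t_0;\ M(t)\ge t^{1/q'}\}}t^{d/2}\,\Theta\big(c_d\,t^{-d/2}M(t)\big)^{q'}\dd t<\infty .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:E}, $\sigma\in C([0,T];L^{q'})$. The cancellation in \eqref{flow} therefore gives $f\in L^q(0,T;L^1)$, and so $\|f\|_{L^1(Q_t)}=o(t^{1/q'})$ as $t\to0$.

Take $\chi\in C_c^\infty(\Om)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Then $\chi w$ is a compactly supported, integrable distributional solution of the heat equation in $\R^d$. Its initial value is $\chi w_0$ and its source is $\chi f+\tilde f$, where $\tilde f:=-2\nabla\chi{\cdot}\nabla w-w\Delta\chi\in L^1(Q)$ vanishes near $x_0$. Hence Duhamel's formula holds for a.a.\ $t$.

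On $B_t\times B_t$ the heat kernel at time $t$ is at least $2c_dt^{-d/2}$. So the initial value contributes at least $2c_dt^{-d/2}M(t)$ to $w(t)$ on $B_t$. The contribution of the sources has $L^1(B_t)$-norm at most $\|f\|_{L^1(Q_t)}+C{\rm e}^{-c/t}=o(t^{1/q'})$. If $t$ is small and $M(t)\ge t^{1/q'}$, Chebyshev's inequality gives $w(t)\ge c_dt^{-d/2}M(t)$ on at least half of $B_t$. Now \eqref{nec} follows from $\Theta(w)\in L^{q'}(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}(ii)]
The substitution $k=ct^{-d/2}$ shows that $\int_0^1t^{d/2}\Theta(ct^{-d/2})^{q'}\dd t=\infty$ for every $c>0$. Put $t_j:=2^{-jq'}$ and choose $\tau_j\in(0,t_j)$ with
\[
\int_{\tau_j}^{t_j}t^{d/2}\Theta(c_d2^{-j}t^{-d/2})^{q'}\dd t\ge j .
\]
Let $w_0:=\sum_j2^{-j}|B_{\tau_j}|^{-1}\chi_{B_{\tau_j}}$, summed over all $j$ with $B_{t_j}\subset\Om$. For $t\in[\tau_j,t_j]$ we have $M(t)\ge2^{-j}\ge t^{1/q'}$. So \eqref{nec} fails for every $t_0$.
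\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(ii)]
Here $M(t)=ct^{\frac d2(1-1/s_*)}$. As $s_*\le6/5$, the exponent is at most $1/4<1/q'$, so $M(t)\ge t^{1/q'}$ for small $t$. Since $\Theta(k)\ge ck^{1/\omega}$ for large $k$, the integrand in \eqref{nec} is at least $ct^{d/2-dq'/(2\omega s_*)}=c/t$ for small $t$.
\end{proof}

\section{The limit of large penalization}\label{s:pen}

We use the data \eqref{ex}. Let $e_r:=x/|x|$ and $e_\perp:=e_r^\perp$, and let $e_1,e_2$ be the standard basis of $\R^2$. We take $T\le1/20$ and
\begin{equation}\label{rad}
h=\eta_1(t)e_r+\eta_2(t)e_\perp,\qquad\lambda_0^y:=\big((1-y)e_r,\,1\big),
\end{equation}
where $\eta$ is smooth, $|\eta|\le3$, and $y:\Om\to[0,1]$ is measurable and radial. We call $\lambda=(m,\lambda_2)$ \emph{symmetric} if $\lambda_2$ and $z:=(m{\cdot}e_r,m{\cdot}e_\perp)$ are radial. Put $G_0(F):=(1-1/|F|)^+F$ for $F\in\R^2$.

\begin{proposition}[Reduction]\label{p:red}
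Let $(\lambda,w)$ be a weak solution to the constrained problem with the data \eqref{ex} and \eqref{rad}, and let $\lambda$ be symmetric. Then $\lambda_2=1$. For a.a.\ $x$, the function $z(\cdot,x)\in H^1(0,T;\R^2)$ starts from $(1-y(x))e_1$ and satisfies, for a.a.\ $t$,
\begin{equation}\label{ode}
\dot z=G_0(F-\alpha z),\qquad F:=\eta-z_1e_1,\qquad|z|\le1,\quad\alpha\ge0,\quad\alpha(1-|z|)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The field $\chi_\Om z_1e_r$ is a gradient and $\chi_\Om z_2e_\perp$ is divergence-free. Hence $\nabla u_m=z_1e_r$.

A probability measure with moments $(m,\lambda_2)$ exists if and only if $|m|^2\le\lambda_2$. The least value of $\phi\bu\nu$ is then $1+\lambda_2^3$. This follows from Jensen's inequality, with equality for measures on the circle of radius $\sqrt{\lambda_2}$. The subdifferential of a convex integral functional is computed pointwise \cite{Roc}. So \eqref{con} and \eqref{flow} mean that
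\[
\dot m=G_0(h-z_1e_r-\alpha m),\qquad\dot\lambda_2+4\,{\rm Sign}(\dot\lambda_2)\ni1-\theta-3\lambda_2^2+\alpha/2,
\]
with $\alpha\ge0$ and $\alpha(\lambda_2-|m|^2)=0$. Almost everywhere on $\{\alpha>0\}$ we have $\dot\lambda_2=2m{\cdot}\dot m$.

Where $\dot\lambda_2>0$, we get $\alpha>6$ and $m{\cdot}\dot m>0$. Then $\alpha|m|^2<h{\cdot}m\le3|m|$, so $\lambda_2=|m|^2<1/4$. As $\lambda_2(0)=1$, it follows that $\lambda_2\le1$ in $Q$.

The multiplier cancels in the heat source, so
\[
f=(h-z_1e_r){\cdot}\dot m+(1-3\lambda_2^2)\dot\lambda_2,\qquad|f|\le5|\dot\lambda| .
\]
From $|\dot\lambda|^2\le f-\theta\dot\lambda_2$ we obtain $|\dot\lambda|\le5+\theta$, and so $f\le25+5w^+$. Since $f\in L^2(Q)$, we have $w\in W$, as in Proposition~\ref{p:uniq}. The comparison principle gives $w\le6{\rm e}^{5t}-5\le4$, that is, $\theta\le2$. Thus $1-\theta-3\lambda_2^2+\alpha/2\ge-4$ and $\dot\lambda_2\ge0$. Hence $\lambda_2=1$, and \eqref{ode} follows.
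\end{proof}

A solution of \eqref{ode} satisfies $z{\cdot}\dot z=0$ a.e.\ on $\{|z|=1\}$. This has the following consequences for a.a.\ $t$:
\begin{subequations}
\begin{align}
&|\dot z|^2+|\dot z|=F{\cdot}\dot z,\quad\text{and so }|\dot z|\le(|F|-1)^+,\label{o1}\\
&\dot z=0\quad\text{if }|z|=1\text{ and }|F{\cdot}z^\perp|\le1,\label{o2}\\
&\dot z=G_0(F)\quad\text{if }|z|<1\text{ or }F{\cdot}z\le0 .\label{o3}
\end{align}
\end{subequations}
To see \eqref{o3}, let $\alpha>0$ and $F{\cdot}z\le0$. Then $F-\alpha z$ is not orthogonal to $z$, so $\dot z=0$. Hence $|F|\le|F-\alpha z|\le1$ and $G_0(F)=0$.

\begin{proposition}[Instability]\label{p:inst}
There are $T\le1/20$, $\eta\in C^\infty([0,T];\R^2)$ with $|\eta|\le3$, $\delta>0$, and a summable sequence $1>y_0>y_1>\dots>0$ with the following property. If $z$ and $\tilde z$ solve \eqref{ode} with $z(0)=(1-y_k)e_1$ and $\tilde z(0)=(1-y_l)e_1$, where $k$ is even and $l$ is odd, then $|z(T)-\tilde z(T)|\ge\delta$.
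\end{proposition}

\begin{proof}
We build a path that crosses the unit circle infinitely often at very small angles. A solution that follows this path and is stopped at one crossing lags enough to miss the next one. It is then stopped again at the one after that. The outcome therefore depends on the parity of the first stop.

Put $\rho:=1/20$ and $T:=1/J$. The symbol $o(\cdot)$ refers to $J\to\infty$, uniformly in $j,k\ge J$ and in the solution. We fix $J\ge20$ so large that all the inequalities below hold.

\step{Step 1: The loading} For $j\ge J$ let $\delta_j:=\rho^{3j}$, $\vartheta_j:=\rho^{j+4}$, $\gamma_j:=\delta_j\vartheta_j=\rho^{4j+4}$, and
\[
n_j:=(\cos\rho^j,\sin\rho^j),\qquad D_j:=\big({-}\sin(\rho^j{-}\vartheta_j),\cos(\rho^j{-}\vartheta_j)\big),\qquad P_j^\pm:=n_j\pm\delta_jD_j .
\]
Since $n_j{\cdot}D_j=\sin\vartheta_j$, for $|u|\le5\delta_j$ we have
\begin{equation}\label{exp}
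|P_j^\pm+u|^2-1=\pm2\gamma_j+2n_j{\cdot}u+o(\gamma_j),\qquad u_1^2=o(\gamma_j).
\end{equation}
Divide $I_j:=[\frac1{j+1},\frac1j]$ into four equal quarters. We define a speed $v(t)\ge0$ and a unit vector $D(t)$ as follows.
\begin{itemize}
\item In the first quarter, $v=0$ and $D$ turns from $D_{j+1}$ to the direction of $P_j^--P_{j+1}^+$.
\item In the second quarter, $D$ is constant and $v$ has integral $|P_j^--P_{j+1}^+|$.
\item In the third quarter, $v=0$ and $D$ turns to $D_j$.
\item In the fourth quarter, $D=D_j$ and $v$ has integral $2\delta_j$.
\end{itemize}
For $v$ we use rescalings of one smooth bump. For the angle of $D$ we use rescalings of one smooth step that is constant near its ends. Put
\[
\bar F:=(1+v)D,\qquad\bar z(t):=e_1+\int_0^tvD\dd t,\qquad\eta:=\bar F+\bar z_1e_1 .
\]
Then $\dot{\bar z}=G_0(\bar F)$, and during $I_j$ the point $\bar z$ runs along the polygon $P_{j+1}^+P_j^-P_j^+$. On $I_j$, the function $\bar F-e_2$ and each of its derivatives is $O(j^N\rho^j)$ for some $N$. Hence $\eta$ is smooth up to $t=0$, and $|\eta|\le3$.

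\step{Step 2: Quiet times} For a solution $z$ put $u:=z-\bar z$, so that $F=\bar F-u_1e_1$. Call a time \emph{quiet} if $|\dot u|\le|u_1|$. If a.a.\ times in $[t',t'']$ are quiet, then
\begin{equation}\label{quiet}
|u(t'')-u(t')|\le({\rm e}^T-1)|u_1(t')| .
\end{equation}
By \eqref{o1}, a.a.\ times in the first and third quarters are quiet. As $G_0$ is $1$-Lipschitz, so are a.a.\ times at which \eqref{o3} applies.

In the second or fourth quarter, let $P$ be the end point of the current segment. We claim that \eqref{o3} applies whenever
\begin{equation}\label{safe}
|P+u|^2<1-u_1^2 .
\end{equation}
Indeed, let $|z|=1$ and write $P+u=z+sD$ with $s\ge0$. Then \eqref{safe} gives $2sD{\cdot}z<-s^2-u_1^2\le-2s|u_1|$. So $D{\cdot}z<-|u_1|$, and $F{\cdot}z<0$.

We will use the two conditions
\begin{align*}
({\rm A}_j)\quad&|u_1|\le\rho^{4j+5},\quad|u_2|\le\rho^{3j+5}&&\text{at the beginning of }I_j,\\
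({\rm B}_j)\quad&|u_1|\le3\rho^{4j},\quad-3\delta_j\le u_2\le-\delta_j/2&&\text{at the end of }I_j .
\end{align*}

\step{Step 3: $({\rm A}_j)$ implies $({\rm B}_j)$} As long as the bounds in $({\rm A}_j)$ hold with a factor $2$, we have $|n_j{\cdot}u|\le4\rho\gamma_j=\gamma_j/5$. Then \eqref{exp} gives \eqref{safe} for $P=P_j^-$. By \eqref{quiet} and continuity, these doubled bounds persist through the first three quarters. Let $u^0$ be the value of $u$ at the end of the third quarter.

In the fourth quarter, \eqref{o1} gives $|\dot u|\le2v+|u_1|$. Hence $|u|\le5\delta_j$ and $|z-n_j|\le6\delta_j$. Since $v=O(j^2\delta_j)=o(\vartheta_j^2)$, at times with $|z|=1$ we get
\[
|F{\cdot}z^\perp|\le(1+v)(\cos\vartheta_j+6\delta_j)+5\delta_j=1-\vartheta_j^2/2+o(\vartheta_j^2)<1 .
\]
So the solution cannot slide along the circle. With $\chi$ the indicator of $\{|z|=1\}$, \eqref{o2} and \eqref{o3} give
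\[
|\dot u+\chi vD_j|\le|u_1| .
\]
As $|D_j{\cdot}e_1|\le\rho^j$, Gronwall's inequality yields $|u_1|\le3\rho^{4j}$. At the end of $I_j$ we therefore have
\[
u=u^0-\ell D_j+o(\gamma_j),\qquad\ell:=\int\chi v\dd t\in[0,2\delta_j],
\]
the integral being taken over the fourth quarter. At that time,
\[
0\ge n_j{\cdot}z-1\ge(\delta_j-\ell)\sin\vartheta_j-\gamma_j/5+o(\gamma_j).
\]
Thus $\ell\ge\frac34\delta_j$, and $({\rm B}_j)$ follows.

\step{Step 4: After $({\rm B}_{j+1})$, the interval $I_j$ is quiet} At the beginning of $I_j$ we have $|u_1|\le3\gamma_j$ and $u_2\sin\rho^j\le(-10+o(1))\gamma_j$. As long as $u$ stays within $\gamma_j$ of this value, $n_j{\cdot}u\le-5\gamma_j$. Then \eqref{exp} gives \eqref{safe} for both $P_j^-$ and $P_j^+$. By \eqref{quiet} and continuity, this lasts throughout $I_j$. At its end,
\[
|u_1|\le4\rho^{4j+4},\qquad|u_2|\le4\rho^{3j+3}.
\]
These bounds imply $u_2\ge-\delta_j/4$ and, if $j>J$, also $({\rm A}_{j-1})$.

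\step{Step 5: The initial values} Let $k\ge J$ and $u(0)=-\bar ye_1$ with $\bar y:=\rho^{4k+6}$. On $[0,\frac1{k+1}]$ we have $\bar z=e_1+o(1)$ and $|\bar z|^2\le1+3\gamma_{k+1}=1+3\rho^2\bar y$. As long as $|u+\bar ye_1|\le\bar y/4$, it follows that
\[
|z|^2\le1+\big(3\rho^2-\tfrac32+o(1)\big)\bar y<1 .
\]
By \eqref{quiet} and continuity, this holds on the whole interval, and $({\rm A}_k)$ follows.

Steps 3 and 4 now alternate until $j=J$. We obtain $u_2(T)\le-\delta_J/2$ if $k-J$ is even, and $u_2(T)\ge-\delta_J/4$ if $k-J$ is odd. The assertion holds with $\delta:=\delta_J/4$ and $y_k:=\rho^{4(J+k)+6}$.
\end{proof}

For fixed $\varkappa$, the penalized model does not see fine oscillations of $\lambda_0$. This allows us to hide all the values $y_k$ in a single initial condition.

\begin{proof}[Proof of Theorem~\ref{t:C}]
Take $T$ and $\eta$ from Proposition~\ref{p:inst}. Let $\lambda_\varkappa^y$ be the phase field of \eqref{sys} for the data \eqref{rad}, and let $\|\cdot\|$ be the norm of $C([0,T];H)$.

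\step{Step 1: Uniform bounds} We have $\E(0,\lambda_0^y)\le\E_\infty(0,\lambda_0^y)\le C$ and $\theta^2\le2w$. So \eqref{e1} and \eqref{mag} bound $\lambda_\varkappa^y$ in $H^1(0,T;L^2)$, uniformly in $y$ and $\varkappa$. In particular, this family is precompact for $\|\cdot\|$. By \eqref{coer} and Proposition~\ref{p:uniq}, the map $\lambda_0^y\mapsto\lambda_\varkappa^y$ is Lipschitz from the norm of $H$ to $\|\cdot\|$ for each fixed $\varkappa$. The problem is invariant under rotations, so by uniqueness each $\lambda_\varkappa^y$ is symmetric. The same holds for all cluster points.

Suppose that the theorem is false. Then, for every $y$, every cluster point of $\lambda_\varkappa^y$ as $\varkappa\to\infty$ is the phase field of a solution to the constrained problem. Proposition~\ref{p:red} applies to it.

\step{Step 2: Construction of the initial value} We construct radial step functions $y^i$, $i\ge0$. The function $y^i$ equals $y_{2i}$ on a set $E_i^+$ and $y_{2i+1}$ on a set $E_i^-$ of the same area, and it equals $1$ outside $E_i:=E_i^+\cup E_i^-$. We start with two rings of equal area filling $E_0=\Om$.

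Given $y^i$, choose a cluster point $\lambda^i$ of $\lambda_\varkappa^{y^i}$, and $\varkappa_i\ge i$ with $\|\lambda_{\varkappa_i}^{y^i}-\lambda^i\|\le2^{-i}$. By Step 1 there is $r_i>0$, with $r_i\le r_{i-1}/2$ if $i\ge1$, such that
\begin{equation}\label{near}
\|\lambda_0^y-\lambda_0^{y^i}\|_H\le r_i\quad\Longrightarrow\quad\|\lambda_{\varkappa_i}^y-\lambda^i\|\le2^{1-i}.
\end{equation}
Cut each ring of $E_i^\pm$ into thin rings, and split each thin ring into three rings. On the first put $y^{i+1}:=1$. On the other two, which have equal areas, put $y^{i+1}:=y_{2i+2}$ and $y^{i+1}:=y_{2i+3}$. Choose the areas so that $y^{i+1}$ and $y^i$ have the same mean on the thin ring. The first ring then takes an area fraction of at most $y_{2i}$.

As the thickness tends to zero, $y^{i+1}\rightharpoonup y^i$ in $L^2(\Om)$. We may thus arrange that $\|\lambda_0^{y^{i+1}}-\lambda_0^{y^i}\|_H\le r_i/2$.

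The functions $y^i$ converge pointwise to the indicator $y$ of $\Om\setminus\bigcap_iE_i$. Moreover, $\|\lambda_0^y-\lambda_0^{y^i}\|_H\le\sum_{l\ge i}r_l/2\le r_i$ for all $i$. With $\Pi:=\prod_i(1-y_{2i})>0$, the construction gives
\[
|E_i^+\cap E_l^-|\ge\tfrac12\Pi\,|E_i^+|\ge\tfrac14\Pi^2|\Om|\qquad\text{for }l>i .
\]
Let $z^i$ correspond to $\lambda^i$. By Propositions~\ref{p:red} and~\ref{p:inst},
\begin{equation}\label{osc}
\|z^i(T)-z^l(T)\|_{L^2(\Om)}^2\ge\tfrac14\delta^2\Pi^2|\Om|\qquad\text{for }l>i .
\end{equation}

\step{Step 3: The contradiction} A subsequence of $\lambda^i$ converges to some $\lambda$, weakly in $H^1(0,T;L^2)$ and in the norm $\|\cdot\|$. By \eqref{near}, $\lambda$ is a cluster point of $\lambda_\varkappa^y$, so it solves the constrained problem too. By \eqref{o1}, both the $z^i$ and their limit $z$ satisfy
\[
\int_Q|\dot z|^2+|\dot z|-\eta{\cdot}\dot z\dd x\dd t+\frac12\int_\Om z_1(T)^2\dd x=\frac12\int_\Om z_1(0)^2\dd x .
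\]
The right-hand sides converge, because $y^i\to y$ in $L^2(\Om)$. Each term on the left is weakly lower semicontinuous, so each of them converges. In particular, $\|\dot z^i\|_{L^2(Q)}\to\|\dot z\|_{L^2(Q)}$, and hence $\dot z^i\to\dot z$ strongly. Then $z^i(T)\to z(T)$ in $L^2(\Om)$ along the subsequence, which contradicts \eqref{osc}.
\end{proof}

\end{document}
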